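\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\tH}{\tilde H}
\newcommand{\tq}{\tilde q}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Zero Energy States with Critical Subsystems]{Zero Energy Bound States and Resonances in $N$--Particle Systems with Critical Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles in $\mathbb{R}^3$ with short--range pair potentials of either sign and non--negative essential spectrum. Subsystems may be critical, that is, have zero energy bound states or resonances. Suppose that no proper subsystem of four or more particles has a resonance, which is no restriction for $N\leq4$. We prove that a zero energy ground state is square integrable if and only if the system has no split into two critical clusters other than a split into two pairs. Here single particles count as critical. For nested resonances of any size we obtain an integral criterion and the order of the binding energy near threshold. We also prove that four particles with non--negative essential spectrum have only finitely many negative eigenvalues, which disproves a conjecture of Gridnev on a four--body Efimov effect.
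\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Consider the Schr\"odinger operator of $N$ particles in $\mathbb{R}^3$,
\begin{equation}\label{H}
H=H_0+\sum_{1\leq i<j\leq N}V_{ij}(r_i-r_j).
\end{equation}
Here $H_0$ is the kinetic energy in the centre of mass frame, the masses are finite, the potentials are of short range and no statistics is imposed. We call $H$ \emph{critical} if $H\geq0$ and every attractive perturbation, however weak, creates negative spectrum. The equation $H\phi=0$ then has a positive solution, unique up to a factor. The question is whether $\phi$ is square integrable, and so a bound state, or only a resonance.

For $N=2$ it is a resonance \cite{ks}. Gridnev \cite{g1} proved for $N=3$ and $V_{ij}\leq0$ that eigenvalues reaching zero are absorbed, that is, remain eigenvalues, if no pair is critical. He also proved that one critical pair excludes a square integrable zero energy ground state. In \cite{g2} he extended the absorption theorem to all $N$ and to potentials of either sign. Barth, Bitter and Vugalter \cite{bbv} gave a variational proof with decay estimates, see also \cite{bb}. All these absorption theorems require that no proper subsystem of two or more particles be critical.

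Here we admit critical subsystems. Count a single particle as a critical cluster, and suppose that no proper subsystem of four or more particles has a resonance. Our main result (Theorem~\ref{th:4}) is the following.
\begin{quote}
\emph{$\phi$ is square integrable if and only if the system has no split into two critical clusters other than a split into two pairs.}
\end{quote}
Zero energy bound states of any subsystems and resonances of pairs and triples are allowed. In particular, the case $N\leq4$ is settled without conditions on subsystems. A resonant pair alone thus prevents absorption for three particles but not for more.

Resonances of larger clusters lead to an integral condition. It is necessary for $\phi\in L^2$ in every system (Theorem~\ref{th:1}). It is sufficient if some split cuts no critical proper cluster (Theorem~\ref{th:3}), and then it also yields the order of the binding energy. The two--particle law of \cite{ks} and the logarithmic three--particle law of \cite{g4} turn out to begin an infinite sequence of threshold laws. We do not prove sufficiency for arbitrary overlapping resonant clusters, see Sec.~\ref{sec:6}.

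Our estimates also bear on the Efimov effect \cite{yafaev}. The negative spectrum is known to be finite if some split cuts no critical proper cluster \cite{vz2}, or if $N\geq4$ and no subsystem of $2,\ldots,N-2$ particles is critical \cite{g3,bbv}. Conjecture~1 in \cite{g3} predicts infinitely many eigenvalues for four particles when $\{1,2\}$, $\{1,2,3\}$ and $\{1,2,4\}$ are critical. Corollary~\ref{cor:1} disproves it.

Sec.~\ref{sec:2} contains the framework and the necessary condition. In Sec.~\ref{sec:3} we prove absorption, for excited states as well. There we develop the localization method of Vugal'ter and Zhislin \cite{vz1} and use Agmon weights as in \cite{bbv}. In Sec.~\ref{sec:4} we compare heat kernels. Sec.~\ref{sec:5} treats pairs and triples and completes the proof of the main result. Examples and applications are given in the last section.

\section{Critical Clusters and a Necessary Condition}\label{sec:2}

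A \emph{cluster} is a non--empty subset $C$ of $S=\{1,\ldots,N\}$. It is \emph{proper} if $C\neq S$. We set $\hbar=1$ and normalize the internal coordinates of $C$ by $|x^C|^2=\sum_{i\in C}2m_i|r_i-R_C|^2$, where $R_C$ is the centre of mass. The Hamiltonian $H_C$ is $-\Delta_{x^C}$ plus the potentials inside $C$, and $x:=x^S$. A \emph{split} $a=(A,B)$ is a partition of $S$ into two clusters. It gives orthogonal coordinates $x=(x^A,x^B,y)$ with $y\in\mathbb{R}^3$ and the operator
\[
H_a=H_A+H_B-\Delta_y .
\]
For $i\in A$, $j\in B$ the vector $r_i-r_j$ is a non--zero multiple of $y$ plus a linear function of $x^A,x^B$. Throughout the paper we require
\begin{itemize}
\item[R1] The $V_{ij}$ are real and $|V_{ij}|\leq F$, where $F\in L^\nu(\mathbb{R}^3)\cap L^2(\mathbb{R}^3)$ is even and $1\leq\nu<3/2$.
\item[R2] $\sigma_{ess}(H)=[0,\infty)$.
\end{itemize}
R1 includes the class $L^1\cap L^2$ of \cite{g1,g2} and tails of order $|r|^{-2-\delta}$. By the HVZ theorem, R2 means that $H_C\geq0$ for all proper $C$.

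We write $F_{ij}=F(r_i-r_j)$ and $\jx=\max(1,|x|)$. The letter $w$ denotes the characteristic function of the unit ball in the configuration space at hand, and also multiplication by it. All functions are real. The forms of $H,H_C,H_a$ on the Sobolev space $\mathcal{H}^1$ are $q,q_C,q_a$. The symbols $\lesssim$ and $\asymp$ denote one-- and two--sided inequalities up to constants, understood as form inequalities for operators. The symbol $\preceq$ denotes a pointwise inequality between integral kernels.

The Hardy and Sobolev inequalities in the variable $y$ give
\begin{equation}\label{hs}
|x|^{-2}\leq4H_a,\qquad F_{ij}\lesssim H_a\quad(i\in A,\ j\in B).
\end{equation}
Since the tails of $F$ are small in $L^{3/2}$, they also give, for any $\epsilon>0$,
\begin{equation}\label{far}
q(\psi)\geq(1-\epsilon)q_a(\psi),
\end{equation}
provided all distances between $A$ and $B$ are large enough on the support of $\psi$.

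By a Schr\"odinger operator we mean $K=-\Delta+Q$ with $|Q|\lesssim w+\sum F_{ij}$. Its form $k$ satisfies
\begin{equation}\label{ims}
k(\psi,f^2\psi)=k(f\psi)-\|\,|\nabla f|\psi\|^2
\end{equation}
for bounded Lipschitz $f$. Summation over a partition of unity gives the IMS formula. As $Q$ is in the Kato class, $e^{-tK}$ has a positive continuous kernel given by the Feynman--Kac formula, and Harnack's inequality holds \cite{simon}.

If $K\geq0$, exactly one of the following holds \cite{pt,pp}. (The local Morrey condition of \cite{pp} follows from $F\in L^2$.)
\begin{itemize}
\item $K$ is \emph{subcritical}: $\int_{|x|\leq R}\psi^2\leq c_R\,k(\psi)$ for all $R$ and $\psi$.
\item $K$ is \emph{critical}: there are compactly supported $\phi_n$ with $k(\phi_n)\to0$ which converge in $L^2_{loc}$ to a continuous solution $\phi>0$ of $K\phi=0$. This \emph{ground state} is unique up to a factor.
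\end{itemize}
In the critical case
\begin{equation}\label{gsr}
k(\psi)\geq\int\phi^2|\nabla(\psi/\phi)|^2,
\end{equation}
with equality for compactly supported $\psi$. Hence zero is an eigenvalue exactly if $\phi\in L^2$. We then call $K$ \emph{bound}, and otherwise \emph{resonant}. Let $W\geq0$ be a non--zero potential. By Fatou's lemma $K+W$ is subcritical whenever $K\geq0$, and $K-W$ has negative spectrum whenever $K$ is critical. For $H\geq0$ we put $\tH=H+w$ if $H$ is critical and $\tH=H$ otherwise. Thus $\tH$, with form $\tq$, is always subcritical.

We apply these terms to a cluster through $H_C$. A single particle counts as bound. A split is \emph{critical} if both its clusters are. Put
\begin{equation}\label{I}
p_C(t)=(w,e^{-tH_C}w),\qquad I_a(t)=\int_0^t s^{-1/2}p_A(s)p_B(s)\,ds,
\end{equation}
with $p_C=1$ for a single particle. If $H_C\geq0$, then $p_C$ decreases, and its limit is positive exactly if $C$ is bound. If $C$ is subcritical, then $(w,\psi)^2\lesssim q_C(\psi)$, so $p_C$ is integrable. Hence $I_a(\infty)<\infty$ unless $a$ is critical.

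\begin{theorem}\label{th:1}
If $H$ is bound, then $I_a(\infty)<\infty$ for every split $a$.
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{lem:1}
If $H$ is critical, then $\phi=\int_0^\infty e^{-t\tH}w\phi\,dt$.
\end{lemma}
\begin{proof}
Let $g\geq0$ be bounded with compact support and let $v_z=(\tH+z)^{-1}g$, $z>0$. We have $\tq(v_z)\leq(g,v_z)\lesssim\tq(v_z)^{1/2}$, so $q(v_z)$ and $\|wv_z\|$ are bounded. As $z\to+0$, $v_z$ increases to $v=\int_0^\infty e^{-t\tH}g\,dt$, and $\|zv_z\|\to0$ because $\ker\tH=\{0\}$. In the identity
\[
(\phi_n,g)=q(\phi_n,v_z)+(w\phi_n,v_z)+z(\phi_n,v_z)
\]
let $z\to+0$ and then $n\to\infty$. This gives $(\phi,g)=(w\phi,v)$.
\end{proof}

The next lemma adapts the Brownian bridge estimates known from one--body theory \cite{zhang,bds}. Let
\[
U_a=w+\sum_{i\in A,\,j\in B}F_{ij},\qquad\rho(s)=\min\bigl(s^{-3/4},s^{-3/(2\nu)}\bigr).
\]
Note that $\rho\in L^1(0,\infty)$.

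\begin{lemma}\label{lem:2}
There is $c$ such that for all splits and all $0<s<t$
\begin{eqnarray}
e^{-sH_a}U_ae^{-(t-s)H_a}\preceq c\,\rho(\min(s,t-s))\,e^{-tH_a},\label{br1}\\
e^{-tH_a}\preceq c\,e^{-t(H_a+U_a)},\qquad e^{t\Delta}\preceq c\,e^{-tH_a}.\label{br2}
\end{eqnarray}
\end{lemma}
\begin{proof}
In the Feynman--Kac formula the bridge has independent components $\xi_s=(x^A_s,x^B_s)$ and $y_s$. The potential of $H_a$ depends only on $\xi_s$. The vector $y_s$ is Gaussian with variance $2s(t-s)/t\geq\min(s,t-s)$ in each coordinate. For fixed $\xi$, the norms of $U_a(\xi,\cdot)$ in $L^2(\mathbb{R}^3)$ and $L^\nu(\mathbb{R}^3)$ are bounded uniformly in $\xi$. H\"older's inequality therefore gives
\[
\mathbb{E}_y\,U_a(\xi_s,y_s)\leq c\,\rho(\min(s,t-s))
\]
for all paths $\xi$ and all end points. This proves (\ref{br1}). By Jensen's inequality
\[
\mathbb{E}_y\exp\Bigl(-\int_0^tU_a(\xi_s,y_s)\,ds\Bigr)\geq\exp(-2c\|\rho\|_1),
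\]
which is the first bound in (\ref{br2}). In particular $e^{-tH_a}\preceq ce^{-tH}$. Applying this inside $A$ and $B$ until only single particles remain gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $K\geq0$, and let $f,g\geq0$ be bounded, non--zero and compactly supported. Then $f\lesssim e^{-K}g$, so $(f,e^{-tK}f)\lesssim(g,e^{-(t+2)K}g)\leq(g,e^{-tK}g)$. We may thus replace $w$ by a product function and obtain
\begin{equation}\label{prod}
(w,e^{-tH_a}w)\asymp(1+t)^{-3/2}p_A(t)p_B(t).
\end{equation}
The potential of $\tH$ does not exceed that of $H_a+U_a$. By Lemmas~\ref{lem:1} and \ref{lem:2}, $\phi\gtrsim\int_0^\infty e^{-tH_a}w\,dt$. Hence $\|\phi\|^2\gtrsim\int_0^\infty t\,(w,e^{-tH_a}w)\,dt$, and (\ref{prod}) finishes the proof.
\end{proof}

\section{Absorption in the Presence of Critical Clusters}\label{sec:3}

For a critical cluster of at least two particles let $\mu(R)=\int_{|x^C|\leq R}\phi_C^2$, where $\phi_C$ is its ground state. We call the cluster \emph{narrow} if $\mu(2R)/\mu(R)\to1$ as $R\to\infty$, and \emph{wide} otherwise. Bound clusters are narrow. In Sec.~\ref{sec:5} we shall see that resonant triples are narrow too. Only wide clusters are restricted by the following requirements.
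\begin{itemize}
\item[R3] There is a split $a=(A,B)$ such that every wide proper cluster lies in $A$ or in $B$.
\item[R4] Any two wide proper clusters are disjoint or nested.
\end{itemize}
R4 implies R3 for $S$ and for each cluster of at least two particles. Indeed, take for $A$ a maximal wide proper subcluster, or any proper subcluster if none is wide.

\begin{theorem}\label{th:2}
(a) If R3 holds, then $H$ has finitely many negative eigenvalues.

(b) Suppose R4 holds and no split is critical. Let $W=w+\sum F_{ij}$, where the sum runs over the pairs contained in no critical proper cluster. Suppose that
\[
(H+W_n)\psi_n=E_n\psi_n,\qquad\|\psi_n\|=1,\qquad0\geq E_n\to0,
\]
where $W_n$ are real potentials with $|W_n|\leq\epsilon_nW$ and $\epsilon_n\to0$. Then $\limsup_n\|\,|x|^{1/10}\psi_n\|<\infty$, and a subsequence of $\psi_n$ converges in norm to a zero energy eigenfunction of $H$. In particular, if $H$ is critical, it is bound.
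\end{theorem}

Part (b) does not assume $H\geq0$. It says that $\psi_n$ does not spread, and it contains Theorem~2 of \cite{g1} as the case of three particles without critical pairs. The proof comes at the end of the section. We first show that the region where a narrow cluster is small can be cut out at little cost.

\begin{lemma}\label{lem:3}
Let $C$ be subcritical or narrow, and suppose $\langle x^C\rangle^{-2}\lesssim\tH_C$. Given $\epsilon,\delta\in(0,1)$, there is $\eta\in(0,\delta)$ with the following property. For all large $R$ there is a Lipschitz function $\theta(x^C)$, equal to $0$ for $|x^C|\leq\eta R$ and to $\pi/2$ for $|x^C|\geq\delta R$, such that
\begin{equation}\label{cut}
|\nabla\theta|^2\leq\epsilon(H_C+R^{-2}).
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $C$. Let $\theta$ be linear in $\ln|x|$ between the two radii. Then $|\nabla\theta|\leq\gamma/|x|$ with $\gamma=\pi/(2\ln(\delta/\eta))$. In the subcritical case it suffices to take $\eta$ small.

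Let $C$ be narrow and $\psi\in\mathcal{H}^1$. By (\ref{gsr}) and the Poincar\'e inequality in the unit ball, there is a number $\alpha$ with $\|w(\psi-\alpha\phi)\|^2\lesssim q(\psi)$. Apply the assumed Hardy inequality to $\psi-\alpha\phi_n$ and let $n\to\infty$. This gives
\[
\|\jx^{-1}(\psi-\alpha\phi)\|^2\lesssim q(\psi),
\]
and hence $\alpha^2\mu(R)\lesssim\|\psi\|^2+R^2q(\psi)$. Writing $\psi=(\psi-\alpha\phi)+\alpha\phi$, we get for $\eta R\geq1$
\[
\|\,|\nabla\theta|\psi\|^2\lesssim\gamma^2q(\psi)+\frac{\gamma^2}{\eta^2}\Bigl(1-\frac{\mu(\eta R)}{\mu(R)}\Bigr)\bigl(q(\psi)+R^{-2}\|\psi\|^2\bigr).
\]
The constant is independent of $\eta$ and $R$. Take first $\eta$ small and then $R$ large.
\end{proof}

Fix a split $a$ as in R3 and call a cluster \emph{mixed} if it meets both $A$ and $B$. A mixed proper cluster $C$ is subcritical or narrow, and it satisfies R3 with the split $(C\cap A,C\cap B)$.

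A \emph{decomposition} of $\psi$ is a finite family of functions $\psi_\sigma\in\mathcal{H}^1$ and splits $b_\sigma$ with $\sum\psi_\sigma^2=\psi^2$. Its \emph{energy} is $\mathcal{E}=\sum q_{b_\sigma}(\psi_\sigma)$. By (\ref{hs}),
\begin{equation}\label{E}
4\mathcal{E}\geq\|\,|x|^{-1}\psi\|^2 .
\end{equation}

\begin{lemma}\label{lem:4}
Suppose R3 holds and $\langle x^C\rangle^{-2}\lesssim\tH_C$ for all mixed proper $C$. For each $\epsilon\in(0,1/2]$ and all large $R$, every $\psi\in\mathcal{H}^1$ supported in $\{|x|\geq R\}$ has a decomposition with
\begin{equation}\label{dec}
(1-\epsilon)\mathcal{E}\leq q(\psi)+\epsilon R^{-2}\|\psi\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
List the mixed clusters as $C_0=S,C_1,\ldots,C_n$ in order of non--increasing size, and put
\[
\Omega_j(R)=\{x:\ |x^{C_i}|\geq R,\ i=0,\ldots,j\}.
\]
Let $P_j$ be the statement of the lemma for $\psi$ supported in $\Omega_j(R)$. We need $P_0$. Since all mixed pairs are in the list, $P_n$ follows from (\ref{far}). We show that $P_j$ implies $P_{j-1}$.

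Put $C=C_j$ and $b=(C,S\setminus C)$, and let $\psi$ be supported in $\Omega_{j-1}(R)$. For $l\notin C$ the cluster $C\cup\{l\}$ precedes $C$ in the list. So on $\Omega_{j-1}(R)$
\[
R^2\leq|x^{C\cup\{l\}}|^2=|x^C|^2+c_l|r_l-R_C|^2,
\]
where $c_l>0$ depends on the masses. Hence there is $\delta\in(0,1)$, depending only on the masses, such that $|x^C|\leq2\delta R$ implies $|r_i-r_l|\gtrsim R$ for all $i\in C$, $l\notin C$. For large $R$, (\ref{far}) with the split $b$ thus applies on this part of $\Omega_{j-1}(R)$.

Take smooth functions $\chi,\chi'$ of $|x^C|/R$ with $\chi^2+\chi'^2=1$, where $\chi=1$ for $|x^C|\leq\delta R$ and $\chi=0$ for $|x^C|\geq2\delta R$. As $\chi'\psi$ is supported in $\Omega_j(\delta R)$, $P_j$ gives $q(\chi'\psi)\geq-(\delta R)^{-2}\|\psi\|^2$. By the IMS formula,
\[
q_b(\chi\psi)\leq2q(\chi\psi)\leq2q(\psi)+cR^{-2}\|\psi\|^2 .
\]
Here and below $c$ is independent of $\epsilon$ and $R$.

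Now take $\theta$ from Lemma~\ref{lem:3}. We have $\chi=1$ on the support of $\nabla\theta$, and $H_C\leq H_b$. Applying (\ref{cut}) to $\chi\psi$ we obtain
\begin{eqnarray*}
q(\psi\cos\theta)+q(\psi\sin\theta)&=q(\psi)+\|\,|\nabla\theta|\chi\psi\|^2\\
&\leq(1+2\epsilon)q(\psi)+c\epsilon R^{-2}\|\psi\|^2 .
\end{eqnarray*}
By (\ref{far}), $q(\psi\cos\theta)\geq(1-\epsilon)q_b(\psi\cos\theta)$. The function $\psi\sin\theta$ is supported in $\Omega_j(\eta R)$. Decompose it by $P_j$, with $\epsilon\eta^2$ and $\eta R$ in place of $\epsilon$ and $R$. Adjoining $\psi\cos\theta$ with the split $b$, we get a decomposition of $\psi$ with
\[
(1-\epsilon)\mathcal{E}\leq(1+2\epsilon)q(\psi)+(c+1)\epsilon R^{-2}\|\psi\|^2 .
\]
Divide by $1+2\epsilon$. Since $\epsilon$ is arbitrary and $\mathcal{E}\geq0$, $P_{j-1}$ follows.
\end{proof}

\begin{lemma}\label{lem:5}
Suppose R3 holds. For each $\epsilon\in(0,1/2]$ there is a compactly supported Lipschitz function $0\leq\chi_0\leq1$, equal to $1$ on the unit ball, with the following property. For every compactly supported $\psi\in\mathcal{H}^1$ the function $(1-\chi_0^2)^{1/2}\psi$ has a decomposition with
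\begin{equation}\label{glob}
q(\chi_0\psi)+(1-\epsilon)\mathcal{E}\leq q(\psi)+2\epsilon\|\jx^{-1}\psi\|^2 .
\end{equation}
If $H\geq0$, then $\jx^{-2}\lesssim\tH$ and, with $c$ independent of $\epsilon$,
\begin{equation}\label{glob2}
\tq(\chi_0\psi)+(1-\epsilon)\mathcal{E}\leq(1+c\epsilon)\tq(\psi).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $N$. The Hardy inequality holds for the mixed proper clusters by the induction hypothesis; for $N=2$ there are none. So Lemma~\ref{lem:4} applies.

Take a partition of unity $\sum_{k\geq0}\chi_k^2=1$, slowly varying in $\ln|x|$, with $\sum|\nabla\chi_k|^2\leq\epsilon\jx^{-2}$. We choose it so that $\chi_0$ is supported in $\{|x|\leq\Lambda R\}$ and $\chi_k$, $k\geq1$, in $\{\Lambda^{k-1}R\leq|x|\leq\Lambda^{k+1}R\}$. Here $\Lambda>1$ depends only on $\epsilon$, and $R\geq1$ is arbitrary. For large $R$ apply Lemma~\ref{lem:4} to each $\chi_k\psi$, $k\geq1$, with $\epsilon\Lambda^{-4}$ and $\Lambda^{k-1}R$ in place of $\epsilon$ and $R$. The error term is at most $\epsilon\|\jx^{-1}\chi_k\psi\|^2$. Summation and the IMS formula give (\ref{glob}).

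For $\epsilon=1/16$, (\ref{glob}) and (\ref{E}) yield
\begin{equation}\label{fin}
q(\psi)\geq q(\chi_0\psi)-\frac14\|\chi_0\psi\|^2+\frac1{10}\|\jx^{-1}\psi\|^2 .
\end{equation}
Let $H\geq0$. Since $w\chi_0=w$, both (\ref{glob}) and (\ref{fin}) hold for $\tq$ as well. Subcriticality gives $\|\chi_0\psi\|^2\lesssim\tq(\psi)$, so (\ref{fin}) implies $\jx^{-2}\lesssim\tH$. Inserting this into (\ref{glob}) gives (\ref{glob2}).
\end{proof}

\begin{lemma}\label{lem:6}
Suppose the pair $\{i,j\}$ lies in no critical proper cluster, and every cluster containing it satisfies R3. Then $F_{ij}\lesssim H_b$ for every split $b$. If $H\geq0$, then also $F_{ij}\lesssim\tH$.
\end{lemma}
\begin{proof}
Again we use induction on $N$. If $b$ separates $i$ from $j$, use (\ref{hs}). Otherwise the pair lies in a cluster $C$ of $b$. This cluster is subcritical, so $F_{ij}\lesssim H_C\leq H_b$ by the induction hypothesis.

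If $H\geq0$, we have $F_{ij}\lesssim\tH+1$. With the decomposition of Lemma~\ref{lem:5} we get
\[
(\psi,F_{ij}\psi)\lesssim\tq(\chi_0\psi)+\|\chi_0\psi\|^2+\mathcal{E}\lesssim\tq(\psi),
\]
by (\ref{glob2}) and subcriticality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
(a) In a ball with Dirichlet boundary conditions $H$ has compact resolvent. Hence $q(\chi_0\psi)\geq\|\chi_0\psi\|^2/4$ for $\psi$ in a subspace of finite codimension. Now use (\ref{fin}) and the min--max principle.

(b) Let $C$ be a subcritical proper cluster. Apply (\ref{glob2}) and (\ref{E}) to $H_C$ with a small $\epsilon$, and use $q_C(\chi_0\psi)\gtrsim\|\chi_0\psi\|^2$. For large $L$ this gives
\[
H_C\geq\frac1{9s^2},\qquad s^2:=|x^C|^2+L^2 .
\]
Every split $b$ contains such a cluster. The hydrogen bound $-\Delta_y\geq Z/|y|-Z^2/4$ with $Z=2/(3s)$ then gives
\[
H_b\geq-\Delta_y+\frac1{9s^2}\geq\frac2{3s|y|}\geq\frac4{3(|x|^2+L^2)} .
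\]
If $\chi_0\psi=0$, then $(1-9\epsilon)\mathcal{E}\leq q(\psi)$ by (\ref{glob}) and (\ref{E}). Take $\epsilon$ small and then $R$ large. Using also Lemma~\ref{lem:6}, we find
\[
q(\psi)\geq\frac{13}{10}\|\,|x|^{-1}\psi\|^2,\qquad(\psi,W\psi)\lesssim q(\psi)
\]
for all $\psi\in\mathcal{H}^1$ supported in $\{|x|\geq R\}$. For large $n$ the form $k_n$ of $H+W_n$ therefore satisfies $k_n(\psi)\geq\frac54\|\,|x|^{-1}\psi\|^2$ on such functions.

Let $f=\zeta\min(|x|,M)^{11/10}$, where the smooth function $\zeta$ vanishes for $|x|\leq R$ and equals $1$ for $|x|\geq2R$. By (\ref{ims}) and $E_n\leq0$,
\[
\frac54\|\,|x|^{-1}f\psi_n\|^2\leq k_n(f\psi_n)\leq\|\,|\nabla f|\psi_n\|^2\leq\frac{121}{100}\|\,|x|^{-1}f\psi_n\|^2+c,
\]
with $c$ independent of $M$ and $n$. Letting $M\to\infty$ proves the weighted bound. The $\psi_n$ are also bounded in $\mathcal{H}^1$, so a subsequence converges in $L^2$. Its limit is normalized and solves $H\psi=0$.

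Finally, if $H$ is critical, we may take for $\psi_n$ the ground states of $H-w/n$.
\end{proof}

\section{Heat Kernel Comparison and Threshold Laws}\label{sec:4}

We now strengthen R3 to
\begin{itemize}
\item[R5] $H\geq0$, and there is a split $a=(A,B)$ such that every critical proper cluster lies in $A$ or in $B$.
\end{itemize}
Nothing is assumed about the critical clusters inside $A$ and $B$. This condition on the split goes back to \cite{vz2}.

\begin{theorem}\label{th:3}
Suppose R5 holds.

(a) There is $c$ such that $c^{-1}e^{-tH_a}\preceq e^{-t\tH}\preceq c\,e^{-tH_a}$ for all $t>0$.

(b) If $H$ is critical, then
\begin{equation}\label{rec}
\phi\asymp\int_0^\infty e^{-tH_a}w\,dt,\qquad p_S(t)\asymp\frac1{I_a(t)}\quad(t\geq1).
\end{equation}
In particular, $H$ is bound if and only if $I_a(\infty)<\infty$.

(c) Let $H$ be critical, and let $W\neq0$ be a potential with $0\leq W\leq U_a$. Then $E(\lambda)=\inf\sigma(H-\lambda W)$ satisfies
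\begin{equation}\label{law}
\lambda\asymp|E(\lambda)|\,I_a(1/|E(\lambda)|)\qquad(\lambda\to+0).
\end{equation}
\end{theorem}

If any two critical clusters are disjoint or nested, R5 holds in every cluster of at least two particles. Then (\ref{I}) and (\ref{rec}) form a recursion which decides, from the list of critical clusters alone, whether $H$ is bound.

We start with a rough estimate obtained by Davies' method \cite{davies}. Put $d=3N-3$.

\begin{lemma}\label{lem:7}
A Schr\"odinger operator $K=-\Delta+Q\geq0$ satisfies $e^{-tK}\preceq c(1+t)^{d/2}e^{t\Delta}$.
\end{lemma}
\begin{proof}
Apply (\ref{br1}) with zero potentials and sum over the splits. This gives $\int_0^te^{s\Delta}|Q|e^{(t-s)\Delta}ds\preceq ct^{1/4}e^{t\Delta}$. The Dyson series proves the claim for small $t$, and the semigroup property extends it to $t\leq2$.

For $v\in\mathbb{R}^d$ let $T_t=e^{v\cdot x}e^{-tK}e^{-v\cdot x}$. By (\ref{ims}) and $K\geq0$, solutions $u_t=e^{-tK}u_0$ satisfy
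\begin{equation}\label{wt}
\frac{d}{dt}\|fu_t\|^2\leq2\|\,|\nabla f|u_t\|^2 .
\end{equation}
Taking for $f$ truncations of $e^{v\cdot x}$, we get $\|T_t\|\leq e^{t|v|^2}$. By the bound for $t=1$, the kernel of $T_1$ has $L^2$ norm at most $ce^{|v|^2}$ in either variable. For $t\geq2$ the kernel of $T_t=T_1T_{t-2}T_1$ is thus at most $ce^{t|v|^2}$. The choice $v=(x-x')/(2t)$ gives $e^{-tK}(x,x')\leq ce^{-|x-x'|^2/(4t)}$.
\end{proof}

The polynomial loss is removed below by an argument modelled on spectral radius proofs of Wiener's lemma \cite{brand}.

\begin{proof}[Proof of Theorem~\ref{th:3}]
(a) The lower bound follows from (\ref{br2}). Put $K_0=H_a+U_a$ and $Y=K_0-\tH$, so that $0\leq Y\leq2U_a$. Lemma~\ref{lem:6} applies to all mixed pairs and gives
\begin{equation}\label{U}
U_a\lesssim\tH .
\end{equation}
Hence $K_0-\kappa Y=\tH-(\kappa-1)Y\geq0$ for some $\kappa>1$. Let $D_0(t)=e^{-tK_0}$ and
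\[
D_n(t)=\int_{0<t_1<\cdots<t_n<t}e^{-t_1K_0}Ye^{-(t_2-t_1)K_0}\cdots Ye^{-(t-t_n)K_0}\,dt_1\cdots dt_n .
\]
These operators have non--negative kernels and $e^{-t\tH}=\sum_nD_n(t)$. By Lemma~\ref{lem:7} and (\ref{br2}),
\begin{equation}\label{rough}
\sum_n\kappa^nD_n(t)=e^{-t(K_0-\kappa Y)}\preceq c(1+t)^{d/2}e^{-tH_a}.
\end{equation}
Let $\beta_n$ be the least constant with $D_n(t)\preceq\beta_ne^{-tH_a}$ for all $t$. Then $\beta_0\leq1$, and $\beta_n\leq c^n$ by (\ref{br1}). We must show that $\sum\beta_n<\infty$.

Put $\tau=3/(2\nu)-1>0$. We claim that for all $T\geq1$
\begin{equation}\label{beta}
\beta_n\leq c\kappa^{-n}T^d+cT^{-\tau}\sum_{j=1}^n\beta_{j-1}\beta_{n-j}.
\end{equation}
For $t\leq2T$ the first term suffices by (\ref{rough}). Let $t>2T$. The part of $D_n(t)$ in which no $t_j$ lies in $[T,t-T]$ equals
\[
\sum_{j=0}^nD_j(T)e^{-(t-2T)K_0}D_{n-j}(T)\preceq c\kappa^{-n}T^de^{-tH_a},
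\]
again by (\ref{rough}). By (\ref{br1}), the part in which a given $t_j$ lies in $[T,t-T]$ is
\[
\int_T^{t-T}D_{j-1}(s)YD_{n-j}(t-s)\,ds\preceq cT^{-\tau}\beta_{j-1}\beta_{n-j}e^{-tH_a}.
\]
This proves (\ref{beta}). Choose $T=\kappa^{n/(2d)}$ and put $\gamma=\kappa^{-\tau/(2d)}<1$. For $z>0$ the series $\beta(z)=\sum\beta_nz^n$ satisfies
\[
\beta(z)\leq c\sum_n(z/\sqrt\kappa)^n+c\gamma z\,\beta(\gamma z)^2 .
\]
Its radius of convergence $r>0$ thus obeys $r\geq\min(\sqrt\kappa,r/\gamma)$. Hence $r\geq\sqrt\kappa>1$.

(b) The estimate of $\phi$ follows from (a) and Lemma~\ref{lem:1}. For $0<z\leq1$ let $G_z=(H+z)^{-1}$, $\tilde G_z=(\tH+z)^{-1}$ and $g(z)=(w,G_zw)$. The positive function $u=G_zw$ solves $(H+z-w/u)u=0$. Since $u\geq G_1w$, the potential $w/u$ is bounded uniformly in $z$. Harnack's inequality gives
\begin{equation}\label{har}
G_zw\asymp g(z)\quad\textrm{on the unit ball.}
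\end{equation}
Put $f=w\phi$ and
\[
h_z=\phi-\tilde G_zf=\int_0^\infty(1-e^{-zt})e^{-t\tH}f\,dt\geq0 .
\]
The resolvent identity $G_z=\tilde G_z+G_zw\tilde G_z$ yields $(G_zf,wh_z)=(f,\tilde G_zf)$. The right side lies between $(f,\tilde G_1f)$ and $(f,\phi)$. Since $f\asymp w$, (\ref{har}) implies $g(z)(w,h_z)\asymp1$. Put $z=1/T$. By (a) and (\ref{prod}),
\begin{equation}\label{g}
\frac1{g(1/T)}\asymp\int_0^\infty\min(1,t/T)\frac{p_A(t)p_B(t)}{(1+t)^{3/2}}\,dt\asymp\frac{I_a(T)}T .
\end{equation}
Here the integral over $t>T$ is at most $2T^{-1/2}p_A(T)p_B(T)\leq I_a(T)/T$, because $p_Ap_B$ decreases. For the same reason $I_a(\Lambda T)\leq\Lambda^{1/2}I_a(T)$ for $\Lambda\geq1$.

Now $g$ is the Laplace transform of the decreasing function $p_S$. Thus $Tp_S(T)\lesssim g(1/T)$, which is the upper bound on $p_S$. Moreover,
\[
\frac{\Lambda^{1/2}T}{I_a(T)}\lesssim g\Bigl(\frac1{\Lambda T}\Bigr)\leq e\,g(1/T)+\Lambda Tp_S(T).
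\]
By (\ref{g}), a large fixed $\Lambda$ gives the lower bound.

(c) Let $\mathcal{N}_W(z)=\sup_\psi(\psi,W\psi)/(q(\psi)+z\|\psi\|^2)$. We have $E(\lambda)<0$ and $E(\lambda)\to0$, and the variational principle gives $1/\lambda=\mathcal{N}_W(|E(\lambda)|)$. By (\ref{U}), $W\lesssim H+w$. Also $w\lesssim H+W$, since $H+W$ is subcritical. Hence $1+\mathcal{N}_W\asymp1+\mathcal{N}_w$. By (\ref{har}) and the Schur test, $\mathcal{N}_w(z)=\|wG_zw\|\asymp g(z)$. By (\ref{g}) this tends to infinity as $z\to+0$, and (\ref{law}) follows.
\end{proof}

\section{Resonant Pairs and Triples. The Main Theorem}\label{sec:5}

The last requirement is empty for $N\leq4$.
\begin{itemize}
\item[R6] No proper cluster of four or more particles is resonant.
\end{itemize}

\begin{theorem}\label{th:4}
Suppose $H$ is critical and R6 holds. Then zero is an eigenvalue of $H$ if and only if there is no critical split other than a split into two pairs.
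\end{theorem}

\begin{corollary}\label{cor:1}
If $N\geq4$ and R6 holds, then $H$ has finitely many negative eigenvalues. In particular, this is true for every four--particle operator satisfying R1 and R2.
\end{corollary}

We prove both after two lemmas. The second assertion of the first lemma is a weak form of the Efimov effect \cite{yafaev}. We include a proof in order to cover all potentials in R1.

\begin{lemma}\label{lem:8}
A critical pair has $p_C(t)\asymp(1+t)^{-1/2}$. A triple with non--negative Hamiltonian contains at most one critical pair.
\end{lemma}
\begin{proof}
Theorem~\ref{th:3} with $N=2$ gives the first claim and $\phi\asymp\jx^{-1}$. By H\"older's inequality $\Delta\phi=V_{12}\phi\in L^1\cap L^2$. Since $\phi$ vanishes at infinity, it is the Newton potential of $-V_{12}\phi$. Hence $R\phi(Rx)\to c/|x|$ in $L^2_{loc}$ as $R\to\infty$, and $c>0$ by the lower bound on $\phi$.

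Now let $N=3$, and let $\{1,2\}$ and $\{1,3\}$ be critical with ground states $\phi(r)$ and $\phi'(r')$, where $r=r_2-r_1$, $r'=r_3-r_1$. In these coordinates the kinetic energy density $\mathcal{T}(u)$ is the sum of those of the two pairs and of $m_1^{-1}\nabla_ru\cdot\nabla_{r'}u$. For $u\in C_0^\infty(\mathbb{R}^6)$ integration by parts gives, up to a constant Jacobian,
\[
q(\phi\phi'u)=\int\phi^2\phi'^2\Bigl\{\mathcal{T}(u)-\frac1{4m_1}\nabla_r\cdot\nabla_{r'}(u^2)+V_{23}u^2\Bigr\}\,dr\,dr' .
\]
Take $u=v(\cdot/R)$ with $v\in C_0^\infty(\mathbb{R}^6\setminus\{0\})$. On the support of $u$ one of $|r|,|r'|$ is of order $R$. The term with $V_{23}$ is therefore $\mathcal{O}(R^{-1}\int_{|r|\leq cR}F)=\mathcal{O}(R^{2-3/\nu})$, which tends to zero. So $q(\phi\phi'u)$ converges to a positive multiple of
\[
J(v)=\int|r|^{-2}|r'|^{-2}\Bigl\{\mathcal{T}(v)-\frac1{4m_1}\nabla_r\cdot\nabla_{r'}(v^2)\Bigr\}\,dr\,dr' .
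\]
Choose $v=(1+\epsilon s)\chi$. Here $\chi$ is a fixed non--zero $C_0^\infty(\mathbb{R})$ function of $L^{-1}\ln(|r|^2+|r'|^2)$. The function $s\geq0$ is non--zero, smooth and homogeneous of degree zero on $\mathbb{R}^6\setminus\{0\}$, with support in $\{r\cdot r'>0\}$.

The term with $\mathcal{T}(v)$ is $\mathcal{O}(L^{-1}+\epsilon^2L)$. The function $\nabla_r\cdot\nabla_{r'}(\chi^2)$ is odd in $r$ and contributes nothing. After integration by parts the remaining term equals
\[
-\frac1{m_1}\int\chi^2(2\epsilon s+\epsilon^2s^2)\frac{r\cdot r'}{|r|^4|r'|^4}\,dr\,dr'\leq-c\,\epsilon L
\]
with $c>0$. Taking $\epsilon$ small and then $L$ large makes $J(v)<0$. Hence $H$ has negative spectrum.
\end{proof}

\begin{lemma}\label{lem:9}
A critical triple is narrow, and $p_C(t)\gtrsim1/\ln t$ for $t\geq2$.
\end{lemma}
\begin{proof}
If it contains no critical pair, the triple is bound by Theorem~\ref{th:2}. Otherwise it contains exactly one critical pair $A$, and R5 holds. By Lemma~\ref{lem:8} and Theorem~\ref{th:3}, $p_C(t)\asymp1/\ln t$. In particular $\mu(R)\to\infty$, so it suffices to bound $\mu(2R)-\mu(R)$.

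By (\ref{rec}), $\phi\lesssim\int_0^\infty u_t\otimes v_t\,dt$, where $u_t=e^{-tH_A}w$ and $v_t=e^{t\Delta_y}w$. We have $\|u_t\|\lesssim(1+t)^{-1/4}$. Then (\ref{wt}), with truncations of $f=|x^A|$, gives $\|\,|x^A|u_t\|\lesssim(1+t)^{1/4}$. The free factor satisfies
\[
\|v_t\|\lesssim(1+t)^{-3/4},\qquad\|\,|y|v_t\|\lesssim(1+t)^{-1/4},\qquad\|v_t\|_\infty\lesssim t^{-3/2}.
\]
Thus $\|\,|x|\,u_t\otimes v_t\|\lesssim t^{-1/2}$. We use this for $t\leq R^2$ and the bound on $\|v_t\|_\infty$ for $t\geq R^2$. The result is
\[
\bigl(\mu(2R)-\mu(R)\bigr)^{1/2}\lesssim\frac1R\int_0^{R^2}t^{-1/2}dt+R^{3/2}\int_{R^2}^\infty t^{-7/4}dt\lesssim1,
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4} and Corollary~\ref{cor:1}]
In both statements all triples have non--negative Hamiltonians. By R6 and Lemma~\ref{lem:9} every wide proper cluster is a pair. By Lemma~\ref{lem:8} critical pairs are disjoint. So R4 holds, and the corollary follows from Theorem~\ref{th:2}(a).

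Let $H$ be critical. If no split is critical, $H$ is bound by Theorem~\ref{th:2}(b).

Suppose some critical split $a=(A,B)$ does not consist of two pairs. Each of $A,B$ is bound, a pair or a triple, and at most one is a pair. Hence $p_Ap_B\gtrsim t^{-1/2}/\ln t$ for $t\geq2$, and $I_a(\infty)=\infty$. By Theorem~\ref{th:1}, $H$ is not bound.

In the remaining case $N=4$, some split $a$ consists of two critical pairs, and no triple is critical. No other pair is critical, so R5 holds. As $p_Ap_B\asymp(1+t)^{-1}$, we have $I_a(\infty)<\infty$. By Theorem~\ref{th:3}, $H$ is bound.
\end{proof}

\section{Examples and Applications}\label{sec:6}

We construct examples with non--positive $C_0^\infty$ potentials. Let $A$ be any such system with $H_A\geq0$. We claim that one can attach to it a cluster $B$, either one particle or a critical pair, so that the whole system is critical and $(A,B)$ satisfies R5.

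Fix an even $0\leq v\in C_0^\infty(\mathbb{R}^3)$ such that $-\Delta-v$ is critical. Let $B=\{k\}$ or $B=\{k,l\}$, with $2m_k=1$ and $V_{kl}=-(1+1/(2m_l))v$. Write $h_C$ for the Hamiltonian of $C$ including its centre of mass motion. For $k\in B'\subseteq B$ put
\[
g_{B'}=\max\{g:\ h_{B'}-gv(r_k)\geq0\}.
\]
This is positive by the Sobolev inequality, and $g_{\{k\}}=1$. If $B$ is a pair, we take $m_l$ so large that $g_B<1/2$. This is possible because localizing $l$ near the origin costs energy $\mathcal{O}(1/m_l)$, while $-\Delta-3v/2$ has negative spectrum.

Now multiply the masses in $B$ by $\epsilon$, divide $V_{kl}$ by $\epsilon$, and set $V_{ik}=-gv/\epsilon$, $V_{il}=0$ for $i\in A$. For $\emptyset\neq A'\subseteq A$ and $k\in B'\subseteq B$, with $h_{B'}$ taken before rescaling,
\[
h_{A'\cup B'}=h_{A'}+\frac1{\epsilon|A'|}\sum_{i\in A'}\bigl(h_{B'}-g|A'|v(r_k-r_i)\bigr).
\]
This is non--negative if $g|A'|\leq g_{B'}$, so the cluster is subcritical if $g|A'|<g_{B'}$. The clusters $A'\cup\{l\}$ are subcritical by (\ref{hs}). Fix $g_1$ slightly larger than $g_B/|A|$. Then all mixed proper clusters are subcritical for $0\leq g\leq g_1$ and every $\epsilon$. For $g=g_1$ and small $\epsilon$, a trial function with the particles of $A$ localized near the origin has negative energy. Take the largest $g<g_1$ with $H\geq0$. There $H$ is critical, since otherwise (\ref{U}) would allow us to increase $g$. This proves the claim.

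\emph{Absorption despite resonant pairs.} Let $A$ consist of a critical pair and $N-3\geq1$ free particles, and let $B$ be one particle. The resulting system has a resonant pair and a square integrable zero energy ground state. So Theorem~3 of \cite{g1} has no direct analogue for any $N\geq4$. Taking two pairs for $A$ and $B$ realizes the exceptional case of Theorem~\ref{th:4}.

\emph{Infinitely many threshold laws.} Attaching particles one at a time gives a system whose critical clusters, apart from single particles, are $C_n=\{1,\ldots,n\}$, $n\leq N$. By (\ref{rec}), for $t\geq2$,
\[
p_{C_{2j+1}}(t)\asymp(\ln t)^{-j},\qquad p_{C_{2j+2}}(t)\asymp t^{-1/2}(\ln t)^j .
\]
Multiply the interactions of the last particle by $1+\lambda$. By (\ref{law}),
\begin{eqnarray*}
|E(\lambda)|\asymp\lambda|\ln\lambda|^{-j}\qquad&(N=2j+1),\\
|E(\lambda)|\asymp\lambda^2|\ln\lambda|^{2j}\qquad&(N=2j+2).
\end{eqnarray*}
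For $N=2,3$ these are the orders found, with exact asymptotics, in \cite{ks,g4}.

\emph{R6 cannot be dropped from Theorem~\ref{th:4}.} Attach a critical pair to $C_4$. The resulting six--particle system has a critical split which does not consist of two pairs. It is nevertheless bound, because the integrand of $I_a$ is of order $t^{-3/2}\ln t$.

In physical terms, Theorem~\ref{th:4} says that a four--particle ground state at threshold fails to be normalizable exactly when some triple is at its own threshold. Infinite two--body scattering lengths alone do not cause this, in contrast to the three--particle halos discussed in \cite{g1}.

Theorems~\ref{th:1}, \ref{th:3} and \ref{th:4} show that, under R5 or R6, a critical $H$ is bound if and only if $I_a(\infty)<\infty$ for all splits. Whether this condition is sufficient in general remains open for $N\geq5$. It is not sufficient if an infinite mass and a many--body force are admitted. Indeed, let $K$ describe three independent particles, each resonant with a fixed centre. All $I_a(\infty)$ are finite, while $(w,e^{-tK}w)\asymp(1+t)^{-3/2}$. For the largest $\lambda$ with $K-\lambda w\geq0$ this operator is critical. By the argument of Lemma~\ref{lem:1} its ground state is comparable to $\int_0^\infty e^{-tK}w\,dt$, which is not square integrable.

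\end{document}
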